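\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\er{\mathbb R}
\def\rn{\mathbb R^n}
\def\haus{\mathcal H}
\def\loc{\operatorname{loc}}
\def\spt{\operatorname{spt}}

\title{Global invertibility of gradient mappings without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u\in W^{2,p}_{\loc}(\Omega)$, $\Omega\subseteq\rn$, $n\geq3$, satisfy $\det D^2u\geq\delta>0$, and let $Du$ agree with a homeomorphism near $\partial\Omega$. We prove that $Du$ is a homeomorphism whenever $p>n(n-1)/2$. This threshold cannot be lowered. It is one half of the threshold for general Sobolev mappings, and it was previously known only for convex $u$.

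The proof rests on a Morrey-type embedding in which the integrability of the $2\times2$ minors of a Hessian makes up for missing integrability of the Hessian itself.
\end{abstract}

\maketitle

\section{Introduction}

A recurring problem in Geometric Function Theory and in Nonlinear Elasticity is to decide when a mapping with positive Jacobian and injective boundary values is one-to-one. For $f\in W^{1,p}(\Omega,\rn)$ with $p>n$, degree theory gives injectivity outside a null set. It does not prevent $f$ from squeezing a continuum to a point, even if $J_f\geq\delta>0$ a.e.

Ball \cite{Ba} excluded such a collapse by showing that $f$ has a Sobolev inverse and applying Morrey's embedding to it. When $J_f\geq\delta$, this works for $p>n(n-1)$. In the same range $f$ is open and discrete without any boundary condition, by Villamor and Manfredi \cite{VM}; see Hencl and Mal\'y \cite{HM} for the limiting case. For general mappings one cannot go lower. Indeed, as in Ball's example, the mapping
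\[
(x',x_n)\mapsto\bigl(|x'|^{-1/n}x',\,|x'|^{1-1/n}x_n\bigr)
\]
has constant Jacobian, lies in $W^{1,p}_{\loc}$ for all $p<n(n-1)$, and collapses a line.

Gradient mappings $f=Du$ are more rigid. Guerra and Tione \cite{GT} proved \v Sver\'ak's conjecture that the index of $D^2u$ is constant if $u\in C^{1,1}$ and
\begin{equation}\label{det}
\det D^2u\geq\delta>0\quad\text{a.e.}
\end{equation}
They also raised the problem of whether the gradient structure lowers the integrability needed to exclude a collapse. Specifically, they asked whether $Du$ is open and discrete for $u\in W^{2,n}_{\loc}$ \cite[Question 5.5]{GT}. Zhong \cite{Z} showed that Pogorelov's singular solutions give counterexamples in $W^{2,p}$ for every $p<n(n-1)/2$, so the answer is negative for $n\geq4$.

For \emph{convex} $u$ there is no collapse when $p>n(n-1)/2$, by Urbas \cite{U}, nor when $p=n(n-1)/2$, by Collins and Mooney \cite{CM}. These proofs depend on supporting planes and on the convexity of the fibers of $Du$. As pointed out in \cite{Z}, they assign no threshold to fractal fibers or to nonconvex potentials. To our knowledge, nothing better than the exponent $n(n-1)$ was available for these.

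We determine the threshold for the global invertibility problem in every dimension $n\geq3$.

\begin{thm}\label{main}
Let $n\geq3$ and $p>n(n-1)/2$. Let $f_0\colon\Omega\to\Omega'$ be a homeomorphism between domains in $\rn$. Suppose that $u\in W^{2,p}_{\loc}(\Omega)$ satisfies \eqref{det} and that $Du=f_0$ outside a compact subset of $\Omega$. Then $Du$ is a homeomorphism of $\Omega$ onto $\Omega'$. The statement is false for every $p<n(n-1)/2$.
\end{thm}

The boundary condition enters only through the degree, and \eqref{det} can be relaxed.

\begin{thm}\label{main2}
Let $n\geq3$, $p<\infty$ and $0<a\leq\infty$ satisfy
\begin{equation}\label{kappa}
\kappa:=\frac{n-1}{2}\Bigl(\frac np+\frac1a\Bigr)<1.
\end{equation}
Let $u\in W^{2,p}_{\loc}(\Omega)$ with $\det D^2u>0$ a.e.\ and $1/\det D^2u\in L^a_{\loc}(\Omega)$. Let $D\subset\subset\Omega$ be open and let $U$ be a component of $\rn\setminus Du(\partial D)$ on which $\deg(Du,D,\cdot)=1$.

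Then $Du$ maps $D\cap(Du)^{-1}(U)$ homeomorphically onto $U$, and the inverse is locally H\"older continuous with exponent $(1-\kappa)/(1+\kappa+1/a)$.
\end{thm}

Injectivity may fail as soon as $\kappa>1$, see Lemma~\ref{example}. For comparison, Ball's argument requires $\kappa<1/2$.

The inverse of a gradient is again a gradient, but under \eqref{kappa} it is too poorly integrable for Morrey's embedding. We use that its minors are better integrable than its Sobolev exponent suggests. For a matrix $A$, let $M(A)$ be the product of its two largest singular values. We write $B_t=B(0,t)$.

\begin{thm}\label{embedding}
Let $n\geq3$, $2<q\leq2r<\infty$ and
\begin{equation}\label{alpha}
\alpha:=\frac{1-\frac1q-\frac{n-1}{2r}}{1+(n-1)\bigl(\frac1q-\frac1{2r}\bigr)}>0.
\end{equation}
If $w\in W^{2,q}(B_8)$ and $M(D^2w)\in L^r(B_8)$, then $w\in C^{1,\alpha}(B_1)$ and
\begin{equation}\label{holder}
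[Dw]_{C^{\alpha}(B_1)}\leq C(n,q,r)\Bigl(\|D^2w\|_{L^q(B_8)}+\|M(D^2w)\|_{L^r(B_8)}^{1/2}\Bigr).
\end{equation}
\end{thm}

For $q=2r$ this is Morrey's inequality, and the exponent in \eqref{holder} is always optimal. If $M(D^2w)=0$, then $w$ is developable and its $C^1$ regularity is due to Pakzad \cite{P} and to Jerrard and Pakzad \cite{JP}. Our proof makes developability quantitative: a transition of $Dw$ across a layer of thickness $t$ has to spread sideways, in general much further than $t$.

Two cases are not covered here. We do not decide the limiting case $\kappa=1$, which contains $n=p=3$. We also do not treat gradients with several sheets, so we make no claim about openness and discreteness without the hypothesis on the degree.

The paper is organized as follows.

After the {\bf Preliminaries}, we show in {\bf Section~\ref{sec:spread}} how a thin transition spreads across a two-dimensional rectangle.

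In {\bf Section~\ref{sec:holder}}, we iterate this along a random chain of rectangles and prove Theorem~\ref{embedding}.

In {\bf Section~\ref{sec:inverse}}, we study the generalized inverse of $Du$. For $n=3$ its Sobolev exponent may be smaller than $2$, and a topological argument is needed.

Finally, {\bf Section~\ref{sec:proofs}} contains the proofs of Theorems~\ref{main} and~\ref{main2} and the counterexamples.

\section{Preliminaries}

\subsection{Matrices}
We use the operator norm. Every $2\times2$ minor of $A$ in orthonormal coordinates is bounded by $M(A)$. If $\det A>0$, then
\begin{equation}\label{matrix}
|A^{-1}|\leq\frac{|A|^{n-1}}{\det A},\qquad M(A^{-1})\leq\frac{|A|^{n-2}}{\det A},
\end{equation}
and the second inequality is an equality for $n=3$.

\subsection{Degree and change of variables}\label{sec:degree}
The following facts can be found in \cite{FG,HK}. Let $f\in W^{1,p}_{\loc}(\Omega,\rn)$, $p>n$, be continuous with $J_f>0$ a.e. Then $f$ is differentiable a.e., images and preimages of null sets are null, and the area formula holds. If $D\subset\subset\Omega$ is open, then for a.e.\ $y\notin f(\partial D)$ the degree $\deg(f,D,y)$ is the number of preimages of $y$ in $D$. Consequently the degree is nonnegative, and
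\begin{equation}\label{degpos}
\deg(f,D,y)\geq1\quad\text{for every }y\in f(D)\setminus f(\partial D).
\end{equation}
We also use that the Jacobian of a $W^{1,k}$ mapping from an open subset of $\er^k$ to $\er^k$ has zero integral if one of its components has compact support.

\subsection{Continua and level sets}
Let $A$ and $B$ be closed subsets of a compact metric space $X$, and suppose that no continuum in $X$ meets both. Then $X$ splits into two disjoint compact sets, one containing $A$ and the other containing $B$. This is the cut wire theorem \cite[Theorem 5.2]{N}.

The use of triods in the next lemma follows \cite{ABC}.

\begin{lemma}\label{triod}
Let $P\subseteq\er^2$ be open and let $g\in W^{1,p}_{\loc}(P,\er^3)$, $p>2$, be continuous. For a.e.\ $b\in\er$ there is a countable set $N_b\subseteq\er$ with the following property. If $R=[\tau_1,\tau_2]\times[\tau_3,\tau_4]\times\{b\}$ with all $\tau_i\notin N_b$, then every continuum in $g^{-1}(R)$ contains at most two points that are mapped to the sides of $R$.
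\end{lemma}

\begin{proof}
By the coarea formula \cite{MSZ}, the set $E=\{g_3=b\}$ has locally finite length for a.e.\ $b$. The plane does not contain uncountably many disjoint triods \cite{Mo}, so we may assume that $E$ contains none. A nondegenerate continuum of finite length is locally connected, and if it contains no triod, then it is an arc or a Jordan curve (see \cite[Chapter VIII]{N}).

Consider the nondegenerate components of the sets $E\cap Q$, where $Q\subseteq P$ is a closed rational square. They have positive length, so they form a countable family of arcs and Jordan curves. Let $N_b$ consist of the local extreme values of $g_1$ and $g_2$ along these curves. It is a countable set.

Let $\Gamma\subseteq g^{-1}(R)$ be a nondegenerate continuum and let $x\in\Gamma$ be a point that is not an endpoint of $\Gamma$. Near $x$, the curve $\Gamma$ coincides with a member of our family. If $g(x)$ were on a side of $R$, then some $\tau_i$ would belong to $N_b$.
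\end{proof}

\subsection{Second differences}
Put $\Delta^2_\sigma w(y)=w(y+\sigma)+w(y-\sigma)-2w(y)$. We need the following form of a standard criterion.

\begin{lemma}\label{second}
Let $w\in W^{2,1}(B_8)$, $0<\alpha<1$ and $0<t_0<1/4$. Suppose that
\[
\fint_{B(y_0,t)}\fint_{S^{n-1}}|\Delta^2_{te}w(y)|\,de\,dy\leq At^{1+\alpha}\quad\text{for all }y_0\in B_4,\ t\leq t_0.
\]
Then $[Dw]_{C^\alpha(B_1)}\leq C(n,\alpha,t_0)\bigl(A+\|D^2w\|_{L^1(B_8)}\bigr)$.
\end{lemma}

\begin{proof}
Let $y_0\in B_2$. Covering $B(y_0,t)$ by smaller balls, we see that the mean of $|\Delta^2_\sigma w(y)|$ over $y\in B(y_0,t)$ and $\sigma\in B_t$ is at most $CAt^{1+\alpha}$. Let $\varphi_t$ be an even mollifier supported in $B_t$ and let $w_t=w*\varphi_t$. Since $w_t-w=\frac12\int\varphi_t(\sigma)\Delta^2_\sigma w\,d\sigma$, the mean of $|w_t-w_{t/2}|$ over $B(y_0,t)$ is at most $CAt^{1+\alpha}$. The functions $v_t=w_t*\varphi_t$ satisfy
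\[
v_t-v_{t/2}=(w_t-w_{t/2})*(\varphi_t+\varphi_{t/2}).
\]
Hence $|D^k(v_t-v_{t/2})|\leq CAt^{1+\alpha-k}$ in $B_2$ for $k=1,2$. We sum over $t=2^{-j}t_0$ and use $|D^2v_{t_0}|\leq C\|D^2w\|_{L^1}$.
\end{proof}

\section{Thin transitions spread sideways}\label{sec:spread}

\subsection{Admissible rectangles}
Let $w\in W^{2,1}_{\loc}$, let $r>1$ and write $M=M(D^2w)$. We fix Borel representatives of $w$, $h=Dw$ and $D^2w$. We also fix a set $\Sigma\subseteq\rn_y\times\rn_x$ that contains the graph of $h$.

By a \emph{rectangle} we mean a closed two-dimensional rectangle $R$ in the domain of $w$, with a horizontal coordinate $y_1$ and a vertical coordinate $y_2$. The components of $h$ and $x$ in these directions are denoted by $h_1,h_2$ and $x_1,x_2$. We write $\partial R$ for the union of the four sides, and $\Sigma_R=\Sigma\cap(R\times\rn)$. A subset of $\Sigma_R$ \emph{joins} $y$ to $y'$ if it contains $(y,h(y))$ and $(y',h(y'))$.

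\begin{definition}
A rectangle $R$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] $\Sigma_R$ is compact, $M\in L^r(R)$, and $h|_R\in W^{1,1}(R)$ with derivative given by $D^2w$.
\item[(A2)] On $\partial R$, the functions $w$ and $h$ are absolutely continuous with derivatives given by $h$ and $D^2w$. The only point of $\Sigma$ over $y\in\partial R$ is $(y,h(y))$.
\item[(A3)] If $\zeta\in C^1(R\times\rn)$ and $\xi(y)=\zeta(y,h(y))$ vanishes near $\partial R$, then
\[
\int_R(\partial_1\xi\,\partial_2h_1-\partial_2\xi\,\partial_1h_1)=0.
\]
\item[(A4)] Let $y,\tilde y$ lie on the left side of $R$ and $z,\tilde z$ on the right side. Suppose that one continuum in $\Sigma_R$ joins $y$ to $z$, that another joins $\tilde y$ to $\tilde z$, and that $x_2$ has disjoint ranges on them. Then $y$ is below $\tilde y$ if and only if $z$ is below $\tilde z$.
\end{itemize}
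\end{definition}

In the rest of this section, $R=[-L,L]\times[-\lambda,\lambda]$ and $0<s<L$. We call $R$, $R\cap\{y_1\leq0\}$ and $R\cap\{y_1\geq s\}$ the three \emph{blocks}, and we assume that they are admissible. Put
\[
\ell=R\cap\{y_1=0\},\qquad\ell'=R\cap\{y_1=s\},\qquad F=\partial R\cup\ell\cup\ell'.
\]

Fix $c\in\er$ and $d>0$. Set $V=(x_2-c)/d$ on $\Sigma$, and correspondingly $V=(h_2-c)/d$ on $R$. We assume that
\begin{equation}\label{cuts}
V\notin[0,1]\quad\text{on the horizontal sides of }R.
\end{equation}
A point has \emph{type} $-$, $0$ or $+$ if $V<0$, $0<V<1$ or $V>1$ there, respectively. To the three types we attach the weights
\[
K_-(V)=(-V)_+^{2r},\qquad K_0(V)=\bigl(V(1-V)\bigr)_+^{2r},\qquad K_+(V)=(V-1)_+^{2r}.
\]
If a subset of a vertical segment has type $\iota$, its \emph{mass} is the integral of $K_\iota(V)$ over it. Finally, let
\[
H=d^{-2r}L^{2r-1}\int_RM^r\,d\haus^2,\qquad\varepsilon=s/L.
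\]
The constants in this section depend only on $r$.

\subsection{A differential inequality}
Let $R'$ be a block. Two points of $F\cap R'$ are \emph{linked in} $R'$ if they are joined by a continuum in $\Sigma_{R'}$ whose points all have the same type. This is an equivalence relation on the points of $F\cap R'$ that have a type. Its classes are relatively open, since $h$ is continuous on $F$. By \eqref{cuts}, each horizontal side of $R'$ lies in a single class.

\begin{lemma}\label{ode}
Let $E$ be a union of classes of one type in a block $R'$, and suppose that $E$ contains no horizontal side of $R'$.
\begin{itemize}
\item[(i)] If $E$ misses one vertical side of $R'$, then its mass on the other one is at most $CH$.
\item[(ii)] If $R'=R$, then the masses $m$ of $E\cap\ell$ and $m'$ of $E\cap\ell'$ satisfy $|m'-m|\leq C\varepsilon(m+H)$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $\eta>0$ let $K(V)$ be
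\[
(-V-\eta)_+^{2r},\qquad\bigl((V-\eta)(1-\eta-V)\bigr)_+^{2r}\qquad\text{or}\qquad(V-1-\eta)_+^{2r},
\]
according to the type of $E$. Then $K\in C^2$ and $|K''|\leq CK^{1-1/r}$, uniformly in $\eta$. It suffices to prove the lemma with the weight $K$ and let $\eta\to0$.

The set $X=\Sigma_{R'}\cap\{V\in\spt K\}$ is compact. Its parts over $E$ and over $F\setminus E$ are compact, and no continuum in $X$ meets both. By the cut wire theorem, they lie in disjoint compact sets $X_1$ and $X_0$, respectively, whose union is $X$. Choose a smooth function $\chi(y,x)$ with $\chi=1$ near $X_1$ and $\chi=0$ near $X_0$. Define
\[
\Phi(y_1)=\int_{-\lambda}^{\lambda}\chi(y,h(y))\,K(V(y))\,dy_2\geq0.
\]
By (A1) and (A2), $h|_R$ is continuous at every point of $F$. So at each vertical segment of $F\cap R'$ the function $\Phi$ is continuous and equals the $K$-mass of $E$ on that segment. For the same reason, $\chi K(V)$ and $\chi K'(V)$ vanish near the horizontal sides, and near any vertical side that $E$ misses.

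Both $K(V)D\chi$ and $K'(V)D\chi$ vanish on $\Sigma_{R'}$, so derivatives of $\chi$ do not appear in the following computation. Since $\partial_1h_2=\partial_2h_1$, we have
\[
\Phi'=d^{-1}\int\chi K'(V)\,\partial_2h_1\,dy_2
\]
in the sense of distributions. We apply (A3) to $\zeta=\varphi(y_1)\chi K'(V)$, where $\varphi$ is a test function, and obtain
\[
\Phi''=-d^{-2}\int\chi K''(V)\,(\partial_1h_1\,\partial_2h_2-\partial_1h_2\,\partial_2h_1)\,dy_2.
\]
This is an integrated form of the classical formula for the second derivative of a partial Legendre transform. H\"older's inequality gives
\[
|\Phi''|\leq Cd^{-2}\Bigl(\int M^r\,dy_2\Bigr)^{1/r}\Phi^{1-1/r}.
\]
We pass to the $C^1$ representative of $\Phi$ and denote its maximum by $\Phi_*$. A second use of H\"older's inequality yields
\begin{equation}\label{Theta}
\Theta:=L\int|\Phi''|\,dy_1\leq CH^{1/r}\Phi_*^{1-1/r}.
\end{equation}

In case (i), $\Phi$ vanishes near one end of its interval. Thus $\Phi_*\leq2\Theta$, and so $\Phi_*\leq CH$.

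In case (ii), $\Phi$ differs from its tangent line at $0$ by at most $\Theta$. As $\Phi(\pm L)\geq0$, we get $L|\Phi'(0)|\leq\Phi(0)+\Theta$ and hence $\Phi_*\leq2\Phi(0)+2\Theta$. By \eqref{Theta} and Young's inequality, $\Theta\leq C(\Phi(0)+H)$. It follows that $L|\Phi'|\leq C(\Phi(0)+H)$ on $[-L,L]$, which proves (ii).
\end{proof}

\subsection{A key estimate}
For an interval $S$ in $\ell$ or $\ell'$ and a type $\iota$, let $\mu_\iota(S)=\int_SK_\iota(V)$. There is one exception: we put $\mu_\pm(S)=\infty$ if $S$ contains a point of type $\pm$ on a horizontal side of $R$.

\begin{lemma}\label{key}
There is $C_0=C_0(r)\geq1$ with the following property. If $C_0\varepsilon\leq1/2$, then for every interval $S\subseteq\ell$ there is a possibly empty interval $S'\subseteq\ell'$ such that
\[
\mu_0(S')\leq(1+C_0\varepsilon)\mu_0(S)+C_0H,\qquad\mu_\pm(S')\geq(1-C_0\varepsilon)\mu_\pm(S)-C_0H.
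\]
\end{lemma}

\begin{proof}
{\it Step 1:} {\bf Good points keep their order}

Call a point of $\ell$ \emph{good} if it is linked in the left block to the left side of $R$. Call a point of $\ell'$ \emph{good} if it is linked in the right block to the right side of $R$. The endpoints of $\ell$ and $\ell'$ are good. By Lemma~\ref{ode}(i), the points of any type that are not good have mass at most $CH$.

Let $y,\tilde y\in\ell$ be good points of different types, linked in $R$ to good points $y',\tilde y'\in\ell'$. We claim that
\begin{equation}\label{order}
y\text{ is below }\tilde y\quad\text{if and only if}\quad y'\text{ is below }\tilde y'.
\end{equation}
Indeed, $y$ and $\tilde y$ are linked in the left block to two points on the left side of $R$. Likewise, $y'$ and $\tilde y'$ are linked in the right block to two points on the right side. The two pairs of boundary points are then linked in $R$. We apply (A4) once in each block.

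{\it Step 2:} {\bf The choice of $S'$}

Let $E_\pm$ be the set of points of $F$ that are linked in $R$ to a good point of $S$ of type $\pm$. Let $S'$ be the convex hull of the good points of $(E_+\cup E_-)\cap\ell'$.

If $E_+$ contains a horizontal side, then $\mu_+(S')=\infty$. Otherwise $\mu_+(S)$ is finite and $E_+\cap\ell$ has mass at least $\mu_+(S)-CH$. By Lemma~\ref{ode}(ii) and Step 1, the good points of $E_+\cap\ell'$ have mass at least $(1-C\varepsilon)\mu_+(S)-CH$. They all lie in $S'$. The estimate for $\mu_-$ is the same.

{\it Step 3:} {\bf The estimate for $\mu_0$}

Let $E_0$ be the set of points of $F$ that are linked in $R$ to a good point of $S'$ of type $0$. By \eqref{cuts}, it contains no horizontal side. Let $y\in E_0\cap\ell$ be good, and let $y'\in S'$ be a good point linked to it. Then $y'$ lies between two good points of $(E_+\cup E_-)\cap\ell'$, and these are linked to good points of $S$. By \eqref{order}, the point $y$ lies between two points of $S$, so $y\in S$.

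Thus $E_0\cap\ell$ has mass at most $\mu_0(S)+CH$. On the other hand, $E_0\cap\ell'$ has mass at least $\mu_0(S')-CH$. Lemma~\ref{ode}(ii) completes the proof.
\end{proof}

\section{H\"older continuity of the gradient}\label{sec:holder}

\begin{prop}\label{prop}
Let $n\geq3$, let $1<q\leq2r<\infty$ satisfy \eqref{alpha}, and let $w\in W^{2,q}(B_8)$ with $M\in L^r(B_8)$. Suppose that for every rectangle, almost all of its translates contained in $B_8$ are admissible. Then \eqref{holder} holds.
\end{prop}

\begin{proof}
By homogeneity we may assume that $\|D^2w\|_{L^q}\leq1$ and $\|M\|_{L^r}\leq1$. The hypotheses imply $2r>n$. Put
\[
\beta=\frac{1-\frac1q+\frac1{2r}}{1+(n-1)\bigl(\frac1q-\frac1{2r}\bigr)},\qquad\theta=\frac{2r-n+1}{2(2r-1)}\in\Bigl(0,\frac12\Bigr).
\]
A direct computation gives
\begin{equation}\label{exponents}
0<\alpha<\beta\leq1,\qquad(2r-n+1)\beta=2r\alpha+1,\qquad(n-1)\beta=q-1-q\alpha.
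\end{equation}

{\it Step 1:} {\bf A random chain of rectangles}

Let $y_0\in B_4$ and let $t$ be small. Take the least $k\geq1$ with $\rho:=2^kt\geq t^\beta$, so that $\rho\leq2t^\beta$. Choose $e\in S^{n-1}$, $\lambda\in(1,2)$ and $z\in(-t,t)$ uniformly and independently. Given these, choose independent points $a_0,\dots,a_k$, where $a_j$ is uniform in $e^\perp\cap B_{2^jt}$. Put
\[
\ell_j=y_0+a_j+[-\lambda,\lambda]e,\qquad L_j=\Lambda\,2^{\theta(k-j)}2^jt.
\]
For $j<k$, let $R_j$ be the rectangle with center $y_0+a_j$, vertical direction $e$, half-height $\lambda$, horizontal direction $a_{j+1}-a_j$ and half-width $L_j$. We have
\[
\varepsilon_j:=|a_{j+1}-a_j|/L_j\leq3\Lambda^{-1}2^{-\theta(k-j)}.
\]
We fix $\Lambda=\Lambda(n,r)$ so large that $C_0\sum_j\varepsilon_j\leq1/2$. Then $\ell_j$ and $\ell_{j+1}$ can play the roles of $\ell$ and $\ell'$ in $R_j$. Note that $\sum_jL_j\leq C\rho$. We assume $t\leq t_0(n,q,r)$, so that $|a_j|+L_j\leq1$ for all $j$.

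Define
\[
X=\sum_{j<k}L_j^{2r-1}\int_{R_j}M^r\,d\haus^2,\qquad Z=\int_{\ell_k}|D^2w|^q\,d\haus^1.
\]
Let $Y$ be the sum of the integrals of $|D^2w|$ over the horizontal sides of all the $R_j$. Finally, put
\[
y=y_0+a_0+ze,\qquad\omega=|\Delta^2_{te}w(y)|/t.
\]

{\it Step 2:} {\bf Expected values}

We claim that
\begin{equation}\label{expect}
\mathbb EX\leq C\rho^{2r-n+1},\qquad\mathbb EY\leq C\rho,\qquad\mathbb EZ\leq C\rho^{1-n}.
\end{equation}
The last bound is Fubini's theorem.

A point with a given horizontal coordinate on a horizontal side of $R_j$ has the form $y_0+b\pm\lambda e$, where $b\perp e$ and $|b|\leq1$. Its distribution is invariant under rotations about $y_0$. Its distance from $y_0$ lies in $[1,3]$ and has bounded density. So the point itself has bounded density in $\rn$, and $\mathbb EY\leq C\sum_jL_j\leq C\rho$.

To estimate $X$, extend $M$ by zero, fix $e$ and put $G(b)=\int M^r(y_0+b+\tau e)\,d\tau$ for $b\in e^\perp$. Given $a_j$, the direction of $a_{j+1}-a_j$ has bounded density on the unit sphere of $e^\perp$. Using polar coordinates about $a_j$ and then averaging over $a_j$, we get
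\[
\mathbb E\int_{R_j}M^r\,d\haus^2\leq C\,\mathbb E\int_{e^\perp}\frac{G(b)}{|b-a_j|^{n-2}}\,db\leq C(2^jt)^{2-n}.
\]
As $\theta(2r-1)<2r-n+1$, summation over $j$ gives the first bound in \eqref{expect}.

{\it Step 3:} {\bf A pointwise estimate}

Suppose that the three blocks of every $R_j$ are admissible. We show that
\begin{equation}\label{pointwise}
\omega\leq C\Bigl(Y+(X/t)^{1/(2r)}+(t^{q-1}Z)^{1/q}\Bigr).
\end{equation}
Put $d=\omega/10$. We may assume that $Y<d$ and $C_0d^{-2r}X\leq t/4$, since otherwise \eqref{pointwise} is clear.

Let $S_0=[y-te,y+te]\subseteq\ell_0$. The means of $h\cdot e$ over the two halves of $S_0$ are, in some order, $\sigma$ and $\sigma+10d$ for some $\sigma\in\er$. Consider the intervals $[c,c+d]$ with $c=\sigma+id$, $i=1,\dots,8$. Any number is at distance less than $d$ from at most three of them. So we can choose one whose distance from the values of $h\cdot e$ at both endpoints of $\ell_0$ is at least $d$.

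The upper sides of the $R_j$ form a connected set, on which $h$ oscillates by at most $Y<d$. The same is true of the lower sides. Hence $V=(h\cdot e-c)/d$ satisfies \eqref{cuts} in every $R_j$.

The mean of $V$ is at least $2$ on one half of $S_0$ and at most $-1$ on the other. By Jensen's inequality $\mu_\pm(S_0)\geq t$, and clearly $\mu_0(S_0)\leq2t$. We apply Lemma~\ref{key} in $R_0,\dots,R_{k-1}$ successively. The corresponding numbers $H$ add up to $d^{-2r}X$. Moreover, $\prod_j(1+C_0\varepsilon_j)\leq2$ and $\prod_j(1-C_0\varepsilon_j)\geq1/2$. We arrive at an interval $S_k\subseteq\ell_k$ with
\[
\mu_0(S_k)\leq5t,\qquad\mu_\pm(S_k)\geq t/4.
\]
So $V$ takes values below $0$ and above $1$ on $S_k$, while the set $T=S_k\cap\{1/4<V<3/4\}$ has length at most $Ct$. Therefore
\[
\frac d2\leq\int_T|D^2w|\,d\haus^1\leq Ct^{1-1/q}Z^{1/q},
\]
and \eqref{pointwise} follows.

{\it Step 4:} {\bf Conclusion}

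Fix a value of the random parameters with $a_j\neq a_{j+1}$ for all $j$. By hypothesis, the blocks are admissible for a.e.\ $y_0$. Both sides of \eqref{pointwise} are Borel functions of $y_0$ and of the parameters. So for a.e.\ $y_0$, inequality \eqref{pointwise} holds almost surely. Jensen's inequality, \eqref{expect} and \eqref{exponents} give $\mathbb E\omega\leq Ct^\alpha$.

Given $e$, the point $y$ is uniform in a cylinder that contains $B(y_0,t)$ and has comparable volume. Thus the hypothesis of Lemma~\ref{second} holds with $A=C$ for a.e.\ $y_0$, and by continuity for all $y_0\in B_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embedding}]
Take mollifications of $w$ whose distances to $w$ in $W^{2,q}_{\loc}$ are summable. Define $w$ and $h$ as the pointwise limits of these functions and of their gradients, wherever the limits exist, and as zero elsewhere. Let $\Sigma$ be the graph of $h$.

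On almost every translate of a given plane or line, the gradients converge in $W^{1,q}_{\loc}$. They also converge locally uniformly there, because $q>2$. This gives (A1) and (A2). Condition (A3) holds since $\xi,h_1\in W^{1,2}(R)$. Condition (A4) holds since two disjoint continua in a rectangle cannot join two pairs of points that alternate along its boundary. So Proposition~\ref{prop} applies.
\end{proof}

\section{The generalized inverse}\label{sec:inverse}

Throughout this section we assume the hypotheses of Theorem~\ref{main2}. They imply $p>n$, so we take $f=Du$ to be continuous. We restrict $f$ to $O=D\cap f^{-1}(U)$. Then $f\colon O\to U$ is proper and onto. Define $q$ and $r$ by
\[
\frac1q=\frac{\frac{n-1}p+\frac1a}{1+\frac1a},\qquad\frac1r=\frac{\frac{n-2}p+\frac1a}{1+\frac1a}.
\]
Then $1<q<r<\infty$ and
\begin{equation}\label{qr}
\frac1q+\frac{n-1}{2r}=\frac{\kappa+1/a}{1+1/a}<1.
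\end{equation}

\subsection{The inverse is a gradient}
Let $h(y)$ be the lexicographically least point of $f^{-1}(y)$. The next lemma is classical, see Ball \cite{Ba} and \v Sver\'ak \cite{Sv}. We include the short proof.

\begin{lemma}\label{inverse}
The fibers of $f$ are connected, and $h(f(x))=x$ for a.e.\ $x\in O$. Moreover, $h\in W^{1,q}(U,\rn)$, $M(Dh)\in L^r(U)$ and $Dh(f(x))=Df(x)^{-1}$ a.e. In particular, $h$ is locally a gradient.
\end{lemma}

\begin{proof}
If a fiber were disconnected, then \eqref{degpos} and additivity would make the degree at least $2$. Almost every $y\in U$ has exactly one preimage, and preimages of null sets are null. So $h(f(x))=x$ a.e.

For $\psi\in C_c^\infty(U)$, the area formula and the Piola identity give
\[
\int_Uh_i\,\partial_j\psi\,dy=\int_Ox_i\sum_k(\operatorname{cof}Df)_{jk}\,\partial_k(\psi\circ f)\,dx=-\int_O\psi(f)\,(Df^{-1})_{ij}\,J_f\,dx.
\]
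This identifies $Dh$, which is therefore symmetric. By \eqref{matrix},
\[
\int_U|Dh|^q\leq\int_O|Df|^{(n-1)q}J_f^{1-q},\qquad\int_UM(Dh)^r\leq\int_O|Df|^{(n-2)r}J_f^{1-r}.
\]
Both integrals are finite by H\"older's inequality and the definition of $q$ and $r$.
\end{proof}

\subsection{Admissibility in the case $n=3$}
Now let $n=3$. Here $q$ may be smaller than $2$, so $h$ is not known in advance to be continuous on any plane. We take
\[
\Sigma=\{(f(x),x):x\in O\},
\]
and identify $\Sigma_R$ with the compact set $f^{-1}(R)$. The proof of the next lemma follows an idea of Kangasniemi and Onninen \cite{KO}.

\begin{lemma}\label{exact}
If $W\subseteq U$ is open and convex, then every smooth closed $1$-form $\gamma$ on $f^{-1}(W)$ is exact.
\end{lemma}

\begin{proof}
The form $h^*\gamma=\sum_i\gamma_i(h)\,dh_i$ belongs to $L^q_{\loc}(W)$. For every smooth $1$-form $\varphi$ with compact support in $W$ we have
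\[
\int_Wh^*\gamma\wedge d\varphi=\int_{f^{-1}(W)}\gamma\wedge d(f^*\varphi)=0.
\]
So $h^*\gamma$ is closed, and there are smooth functions $\psi_j$ with $d\psi_j\to h^*\gamma$ in $L^q_{\loc}(W)$. For compact $Q\subseteq W$, the equality in \eqref{matrix} gives
\[
\int_{f^{-1}(Q)}|d(\psi_j\circ f)-\gamma|\,dx\leq\int_Q|d\psi_j-h^*\gamma|\,M(Dh)\,dy.
\]
The right-hand side tends to zero, because $1/q+1/r<1$ by \eqref{qr}. Thus $\gamma$ is an $L^1_{\loc}$ limit of exact forms, and hence exact.
\end{proof}

\begin{lemma}\label{three}
For every rectangle, almost all of its translates contained in $U$ are admissible.
\end{lemma}

\begin{proof}
We rotate both spaces so that the rectangles under consideration lie in the planes $\{y_3=b\}$. Condition (A1) holds for almost all of them by Fubini's theorem.

{\it Step 1:} {\bf Condition (A2)}

Let $N\subseteq U$ be the set of points with more than one preimage. For each $i$ and a.e.\ $c$, the restriction of $f$ to $\{x_i=c\}$ is in $W^{1,p}_{\loc}$, so it preserves $\haus^2$-null sets \cite{MM}. Also, for a.e.\ $c$, the mapping $f$ is differentiable with $J_f>0$ at $\haus^2$-a.e.\ point of this plane. Such a point is isolated in its connected fiber, and so it is the whole fiber. Hence $\haus^2(N\cap f(\{x_i=c\}))=0$.

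A nondegenerate connected fiber meets one of countably many such planes, so $\haus^2(N)=0$. Thus almost every line in a given direction misses $N$. Together with absolute continuity on lines, this gives (A2).

{\it Step 2:} {\bf Condition (A3)}

Let $\zeta\in C_c^1(U\times\er^3)$, $\xi(y)=\zeta(y,h(y))$ and $\varphi\in C^1(\er)$. By the area formula,
\[
\int_U\varphi(y_3)\,(\partial_1\xi\,\partial_2h_1-\partial_2\xi\,\partial_1h_1)\,dy=\int_Od\bigl(\varphi(f_3)\,\zeta(f,x)\bigr)\wedge dx_1\wedge df_3=0.
\]
Since $\varphi$ is arbitrary, the integral of $\partial_1\xi\,\partial_2h_1-\partial_2\xi\,\partial_1h_1$ over $\{y_3=b\}$ vanishes for a.e.\ $b$. The integrand is bounded by $C\|\zeta\|_{C^1}(|Dh|+M(Dh))$. Using a countable dense family of functions $\zeta$, we obtain (A3) on almost every plane.

{\it Step 3:} {\bf Level continua}

For a rectangle $R$ and $c\in\er$, consider the following property:
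\begin{equation}\label{two}
\begin{gathered}
\text{each continuum in }f^{-1}(R)\cap\{x_2=c\}\\
\text{contains at most two points of }f^{-1}(\partial R).
\end{gathered}
\end{equation}
By Lemma~\ref{triod}, applied to $f|_{\{x_2=c\}}$, for a.e.\ $c$ it holds for almost every translate $R$. The set of pairs $(R,c)$ for which it fails is $\sigma$-compact. To see this, restrict $R$ to compact families, bound the mutual distances of the three points from below, and take Hausdorff limits of continua. By Fubini's theorem, almost every translate $R$ satisfies \eqref{two} for a.e.\ $c$.

{\it Step 4:} {\bf Condition (A4)}

Take such an $R$ which also satisfies (A2), and suppose that (A4) fails. Then there are points $z_1,z_2,z_3,z_4$ in cyclic order on $\partial R$ and two continua in $f^{-1}(R)$,
\[
\Gamma^-\ni h(z_1),h(z_3)\qquad\text{and}\qquad\Gamma^+\ni h(z_2),h(z_4),
\]
with $\max_{\Gamma^-}x_2<\min_{\Gamma^+}x_2$. The points $h(z_i)$ divide the rectifiable Jordan curve $J=h(\partial R)$ into arcs $J_1,\dots,J_4$, where $J_i$ starts at $h(z_i)$.

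Choose $c$ between the two ranges so that \eqref{two} holds and $J\cap\{x_2=c\}$ is finite. Let $\Gamma_1,\dots,\Gamma_m$ be the components of $X=f^{-1}(R)\cap\{x_2=c\}$ that meet $J$. Split $X$ into disjoint compact sets $X_l\supseteq\Gamma_l$, and take smooth functions $\chi_l$ with $\chi_l=1$ near $X_l$ and $\chi_l=0$ near $X\setminus X_l$. Let $\eta$ be a smooth function that rises from $0$ to $1$ within a short interval around $c$. Put
\[
\gamma_l=\chi_l\,d\bigl(\eta(x_2)\bigr).
\]
If the interval is short enough, then by compactness:
\begin{itemize}
\item $\gamma_l$ is closed near $f^{-1}(R)$ and vanishes near $\Gamma^-\cup\Gamma^+$;
\item $\gamma_l=0$ on every arc $J_i$ that misses $\Gamma_l$;
\item $\sum_l\gamma_l=d(\eta(x_2))$ on $J$.
\end{itemize}

Since $f$ is proper, $\gamma_l$ is closed on $f^{-1}(W)$ for some convex neighborhood $W$ of $R$. By Lemma~\ref{exact} it has a primitive there, and this primitive is constant on $\Gamma^-$ and on $\Gamma^+$. Consequently
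\[
\int_{J_1}\gamma_l=-\int_{J_2}\gamma_l=\int_{J_3}\gamma_l=-\int_{J_4}\gamma_l.
\]
By \eqref{two}, $\Gamma_l$ meets at most two of the four arcs, so all four integrals vanish. Summing over $l$, we get $\int_{J_1}d(\eta(x_2))=0$. But $J_1$ leads from $\Gamma^-$ to $\Gamma^+$, so this integral equals $1$. This contradiction proves (A4).
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{main2}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Lemma~\ref{inverse}, on every ball in $U$ we have $h=Dw$ with $w\in W^{2,q}$ and $M(D^2w)\in L^r$. For these exponents the number in \eqref{alpha} is
\[
\alpha=\frac{1-\kappa}{1+\kappa+1/a}>0.
\]
If $n\geq4$, then $2(n-1)/p+1/a\leq4\kappa/n<1$. This means that $q>2$, and we use Theorem~\ref{embedding}. If $n=3$, we use Lemma~\ref{three} and Proposition~\ref{prop}.

In both cases $h$ has a representative $\tilde h\in C^\alpha_{\loc}(U)$. The identity $\tilde h(f(x))=x$ holds a.e.\ in $O$, and by continuity everywhere. So $f\colon O\to U$ is a bijection with inverse $\tilde h$.
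\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $p<\infty$. Let $f=Du$ agree with $f_0$ outside a compact set $Q_0$. Choose a compact neighborhood $Q\subseteq\Omega$ of $Q_0$ and a domain $D$ with $Q\subseteq D\subset\subset\Omega$.

The set $U=f_0(D)$ is a component of $\rn\setminus f(\partial D)$. On it, $\deg(f,D,\cdot)=\deg(f_0,D,\cdot)=\pm1$, and the sign is positive by Section~\ref{sec:degree}. By Theorem~\ref{main2} with $a=\infty$, the mapping $f$ is a homeomorphism of the open set $O=D\cap f^{-1}(U)$ onto $U$. Its inverse $h$ agrees with $f_0^{-1}$ on $f_0(D\setminus Q_0)$. Hence
\[
O=(D\setminus\operatorname{int}Q)\cup h(f_0(Q)),
\]
which is closed in $D$. So $O=D$. Exhausting $\Omega$ by such domains proves the first claim. The second follows from Lemma~\ref{example} below with $a=\infty$.
\end{proof}

\subsection{Counterexamples}
We modify Pogorelov's example (compare \cite{CM,Z}) so that the collapsed segment stays away from the boundary.

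\begin{lemma}\label{example}
Let $n\geq3$, $1\leq p<\infty$, $0<a\leq\infty$ and $n/p+1/a>2/(n-1)$. There are a bounded convex domain $\Omega$ and $u\in C^1(\Omega)\cap W^{2,p}(\Omega)$ with $\det D^2u>0$ a.e.\ and $1/\det D^2u\in L^a(\Omega)$, such that $Du$ agrees with a homeomorphism outside a compact set and is constant on a segment.
\end{lemma}

\begin{proof}
If $a=\infty$, put $\vartheta=2/n$; then $\vartheta p<n-1$. Otherwise choose $\vartheta\in(0,2/n)$ with $\vartheta p<n-1$ and $(2-n\vartheta)a<n-1$. Let $\nu=2-\vartheta\in(1,2)$, and take $b>0$ with $4b^2(\nu+1)<\nu-1$. On $\Omega=\{|x'|<1,\ |x_n|<2b\}$ define
\[
v(x)=|x'|^\nu(1+x_n^2),\qquad u(x)=v(x)+(|x_n|-b)_+^2.
\]
In the $n-2$ angular directions, $D^2v$ has the eigenvalue $\nu|x'|^{\nu-2}(1+x_n^2)$. The remaining $2\times2$ block has positive diagonal entries and determinant
\[
2\nu|x'|^{2\nu-2}\bigl(\nu-1-(\nu+1)x_n^2\bigr).
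\]
Hence, as a quadratic form, $D^2v$ is comparable to $\operatorname{diag}(|x'|^{-\vartheta},\dots,|x'|^{-\vartheta},|x'|^\nu)$. It follows that
\[
|D^2u|\leq C|x'|^{-\vartheta},\qquad\det D^2u\geq\det D^2v\geq c|x'|^{2-n\vartheta},
\]
which gives the required integrability.

The gradient $Du$ vanishes on the segment $T=\{x'=0,\ |x_n|\leq b\}$, and $D^2u$ is uniformly positive definite on compact subsets of $\Omega\setminus T$. Take $\varphi\in C_c^\infty(\Omega)$ with $\varphi=|x|^2$ near $T$. For small $\varepsilon>0$, the function $u+\varepsilon\varphi$ is strictly convex and of class $C^1$. Its gradient is a homeomorphism that agrees with $Du$ outside $\spt\varphi$.
\end{proof}

\begin{remark}
Let $\varphi\in C_c^\infty(B_1)$ be nonzero and let $w_t(y)=t^{1+\alpha}\varphi(y'/t^\beta,y_n/t)$. By \eqref{exponents}, the right-hand side of \eqref{holder} stays bounded as $t\to0$. Every H\"older seminorm of $Dw_t$ with exponent larger than $\alpha$ tends to infinity. So the exponent in \eqref{holder} is optimal.

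Theorem~\ref{embedding} also fails for $q<2$, as the function $w(y)=(y_1^2+y_2^2)^{1/2}$ shows. This is why, for $n=3$, we had to use that $h$ is the inverse of a continuous mapping.
\end{remark}

\end{document}
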